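# 3D-mirror symmetry for Landau–Ginzburg models and Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take two parabolic subgroups of a semisimple group, and label the simple factors of their Levi subgroups as even or odd. To these data we attach a smooth variety $\mathsf X$ with a potential. In general $\mathsf X$ is not symplectic. We prove that its matrix of elliptic stable envelopes is, up to an explicit diagonal conjugation, the transpose of the matrix of a Langlands dual model $\mathsf X^!$, with equivariant and Kähler parameters exchanged. Both matrices come from one class on $\mathsf X\times\mathsf X^!$.

For $PGL_N$, the critical fixed points of $\mathsf X$ index a basis of a weight space in a tensor product of exterior and symmetric powers of $\mathbb C^{m|n}$. This case extends the mirror symmetry of bow varieties, proved by Botta and Rimányi, to all pairs of superalgebras $(\mathfrak{gl}_{m|n},\mathfrak{gl}_{m'|n'})$.

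## 1 Introduction

### 1.1

Many three-dimensional gauge theories with $\mathcal N=4$ supersymmetry are built from D3-branes stretched between NS5- and D5-branes. Exchanging the two kinds of five-branes gives the *3D-mirror* theory. If some of the five-branes are rotated, the supersymmetry drops to $\mathcal N=2$ and the space of vacua is no longer symplectic. It was proposed in 1997 that mirror symmetry survives the rotation [BHOY, AH].

### 1.2

For $\mathcal N=4$, Aganagic and Okounkov [AO] gave the duality a precise form. The elliptic stable envelopes of a symplectic resolution $\mathsf X$, restricted to the torus fixed points, form a triangular matrix $T^{\mathsf X}(a,z,\hbar)$. It depends on equivariant parameters $a$ and Kähler parameters $z$. The mirror variety should have the transposed matrix, with $a$ and $z$ exchanged. Both matrices should be components of a single class on $\mathsf X\times\mathsf X^!$, the *duality interface*; see [RSVZ1] and [KS, Definition 1].

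The matrix identity has been proved for cotangent bundles of Grassmannians [RSVZ1], for cotangent bundles of full flag varieties [RSVZ2, RW, LZZ], for hypertoric varieties [SZ], and for bow varieties of finite type $A$ [BR]. The last result is a geometric form of the skew Howe duality between $\mathfrak{gl}_m$ and $\mathfrak{gl}_{m'}$. All these varieties are symplectic.

### 1.3

In representation theory, rotating branes replaces $\mathfrak{gl}_m$ by $\mathfrak{gl}_{m|n}$. Rimányi and Rozansky [RR] introduced the corresponding varieties, and computed cohomological stable envelopes for those which generalize $T^*Gr$. Ishtiaque, Moosavian and Zhou [IMZ] constructed elliptic stable envelopes for such varieties, using the existence theorem of Okounkov [O]. Stable envelopes in the presence of a potential, in cohomology and $K$-theory, are developed in [COZZ].

Mirror symmetry for these stable envelopes has remained open. One difficulty is to find a class of spaces which is closed under the duality. Odd basis vectors on one side become symmetric powers on the other, and to mix symmetric with exterior powers we use a potential.

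### 1.4

Let $G$ be a semisimple group. Let $I=I_0\sqcup I_1$ and $J=J_0\sqcup J_1$ be two sets of simple roots, each split into orthogonal even and odd parts. Our model is
$$
\mathsf X(I,J)=\big(G\times_{P_I}(\mathfrak u_I\oplus\mathfrak l_{I_1})\big)\times_{\mathfrak g}S_{J_0},\qquad \mathsf w=(e_{J_1},\,\cdot\,).
$$
Here $\mathfrak u_I$ is the nilradical, $\mathfrak l_{I_1}$ is the odd part of the Levi subalgebra, $S_{J_0}$ is a Slodowy slice, and $e_{J_1}$ is a nilpotent element.

The mirror $\mathsf X^!$ is the model $\mathsf X(-w_0J,I)$ for the dual root system. We show that the critical fixed points of the two models are in a bijection $x\mapsto x^!$. Our main result, Theorem 2, is the identity
$$
T^{\mathsf X}_{x,y}(a,z,\hbar)=\frac{c_x}{c_y}\;T^{\mathsf X^!}_{y^!,x^!}(z,-w_0a,-\hbar),
$$
where $c_x$ is an explicit product of theta functions of $\hbar$ alone. Theorem 3 constructs the duality interface.

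### 1.5

For $G=PGL_N$ we obtain mirror symmetry for the Howe pair $(\mathfrak{gl}_{m|n},\mathfrak{gl}_{m'|n'})$, with arbitrary brane charges and arbitrary orderings of even and odd branes (Theorem 4). In every Lie type we also obtain mirror pairs with no potential on either side (Corollary 1). They are parabolic Grothendieck–Springer spaces over Slodowy slices. In type $A$ they correspond to the symmetric Howe duality.

### 1.6

We prove that $T^{\mathsf X}$ is, up to normalization, a specialization of a submatrix of the matrix for $T^*G/B$ (Theorem 1). The strategy of reducing to full flags is that of [BR]. Specializations of Kähler parameters relating $G/B$ to $G/P$ appear in [KRW]. The duality for $T^*G/B$ is due to Rimányi and Weber [RW].

The new point is that both signs in the specializations $\alpha(a)=\pm\hbar$ and $\alpha^\vee(z)=\pm\hbar$ have a geometric meaning, and can be chosen independently on each simple factor. The fixed points then include double cosets with nontrivial stabilizers, which produce the factors $c_x$. We treat only stable envelopes, and only finite type.

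## 2 The models and their mirror data

### 2.1

Let $G$ be a complex semisimple group of adjoint type, with a maximal torus and a Borel subgroup $H\subset B$. We write $R\supset R^+$ for the roots, $W$ for the Weyl group, $w_0$ for its longest element, $\rho$ for the half-sum of positive roots, and $|\alpha|$ for the height of a root. For a set $K$ of simple roots, $R_K,W_K,w_K,\rho_K$ have the analogous meaning. We write $P_K$ for the standard parabolic subgroup and $\mathfrak l_K$ for the *semisimple* subalgebra with root system $R_K$.

Fix sets of simple roots $I=I_0\sqcup I_1$ and $J=J_0\sqcup J_1$ with $I_0\perp I_1$ and $J_0\perp J_1$. Put $P=P_I$, let $\mathfrak u$ be the nilradical of its Lie algebra, and let $\mathfrak v=\mathfrak u\oplus\mathfrak l_{I_1}$. This is a $P$-module. Define
$$
\mathsf Y=\{(gP,\xi):\ \xi\in g\mathfrak v\},\qquad \mu:\mathsf Y\to\mathfrak g,\quad \mu(gP,\xi)=\xi .
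$$
The map $\mu$ is proper.

Put $e_i=\sum_{\alpha\in J_i}e_\alpha$ for $i=0,1$. Complete $e_0$ to the standard principal triple $(e_0,h_0,f_0)$ of $\mathfrak l_{J_0}$, and let $S=e_0+\mathfrak g^{f_0}$. Using the Killing form, define
$$
\mathsf X=\mathsf X(I,J)=\mu^{-1}(S),\qquad \mathsf w=(e_1,\mu).
$$
The slice $S$ is transverse to adjoint orbits and $\mu$ is $G$-equivariant, so $\mathsf X$ is smooth. For $J=\varnothing$ we have $\mathsf X=\mathsf Y$.

### 2.2

The torus $H\times\mathbb C^\times$ acts on $\mathsf Y$, with the second factor scaling $\xi$. We use additive coordinates $(a,\hbar)$ on its Lie algebra, so that $e_\alpha$ has weight $\alpha+\hbar$. Let $\mathsf T$ be the subtorus defined by
$$
\alpha(a)=-\hbar\quad(\alpha\in J_0),\qquad \alpha(a)=\hbar\quad(\alpha\in J_1).\tag{1}
$$
It preserves $\mathsf X$ and $\mathsf w$. Let $\mathsf A\subset\mathsf T$ be the subtorus $\hbar=0$.

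Fix a cocharacter $\sigma$ of $\mathsf A$ which is positive on the simple roots outside $J$. A superscript "$-$" denotes the repelling part of a $\mathsf T$-module. The points of $\mathsf X$ which have a limit under $\sigma$ form the closed set
$$
\mathsf X^+=\mathsf X\cap\mu^{-1}(\mathfrak p_J).
$$
For $\mathsf Y$ we always use the torus $H\times\mathbb C^\times$ and the dominant chamber, so $\mathsf Y^+=\mu^{-1}(\mathfrak b)$.

Let $\mathfrak c=[\mathfrak g,f_0]$, with the unscaled adjoint action of $\mathsf T$. The map $\operatorname{ad}e_0:\mathfrak c\to\mathfrak g/\mathfrak g^{f_0}$ is an equivariant isomorphism. Hence the normal bundle of $\mathsf X$ in $\mathsf Y$ is trivial with fiber $\mathfrak c$.

### 2.3

We use two standard facts [C, §2.7]. Let $x$ be the shortest element of $W_JxW_I$, and put $K=J\cap xI$. Then $R_J\cap xR_I=R_K$, and the longest element of the double coset is $w_Jw_Kxw_I$.

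Let $\mathsf{FP}$ be the set of shortest double coset representatives $x$ such that
$$
R_{J_0}\cap xR_{I_0}=R_{J_1}\cap xR_{I_1}=\varnothing.\tag{2}
$$
For such $x$ the set $K=K(x)$ splits as
$$
K_0=J_0\cap xI_1,\qquad K_1=J_1\cap xI_0 .
$$

**Proposition 1.** *The components of $\mathsf X^{\mathsf T}$ are affine spaces lying over distinct points $uP$, $u\in W$. The isolated ones are the points $p_x=(xP,e_0)$ with $x\in\mathsf{FP}$. On every other component $\mathsf w$ is a nonconstant affine-linear function. In particular, the $p_x$ are exactly the fixed critical points of $\mathsf w$.*

*Proof.* Roots outside $R_J$ are nontrivial on $\mathsf A$. A root $\alpha$ of $R_{J_0}$ restricts to $-|\alpha|\hbar$, and a root of $R_{J_1}$ restricts to $|\alpha|\hbar$. Hence the fixed points in $G/P$ are the points $uP$, and
$$
S^{\mathsf T}=e_0+\operatorname{span}\{e_{-\alpha}:\alpha\in J_1\}.
$$
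The part of $\mathsf X^{\mathsf T}$ over $uP$ is empty unless $e_0\in u\mathfrak v$. In that case it is $e_0$ plus the span of those $e_{-\alpha}$, $\alpha\in J_1$, which lie in $u\mathfrak v$. The potential is nonconstant along each of these directions.

Take $u$ shortest in $uW_I$, so that $uR_I^+\subset R^+$. The roots of $\mathfrak v$ are $(R^+\setminus R_I)\cup R_{I_1}$. So the part over $uP$ is a single point if and only if
$$
u^{-1}J_0\subset R^+\setminus R_{I_0},\qquad u^{-1}J_1\subset R^+\setminus R_{I_1}.
$$
This says that $u$ is shortest in its double coset and satisfies (2). Finally, $d\mathsf w$ is invariant, so it vanishes at isolated fixed points. ∎

### 2.4

The Kähler parameter is a vector $\zeta\in\operatorname{Pic}(G/P)\otimes\mathbb C=(\mathfrak h^*)^{W_I}$. We use the shifted variable
$$
z=\zeta+\hbar(2\rho_{I_0}-\rho).
$$
The pair $(z,\hbar)$ ranges over the linear space
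$$
\alpha^\vee(z)=\hbar\quad(\alpha\in I_0),\qquad \alpha^\vee(z)=-\hbar\quad(\alpha\in I_1).\tag{3}
$$

Let $G^\vee$ be the adjoint group with the dual root system. Put $J^*=-w_0J$, with the parities inherited from $J$. The *mirror model* is
$$
\mathsf X^!=\mathsf X(J^*,I)\quad\text{for the group }G^\vee .
$$
We identify the parameters by
$$
a^!=z,\qquad z^!=-w_0a,\qquad \hbar^!=-\hbar.\tag{4}
$$
This exchanges the conditions (1) and (3).

For $u\in W$ let $\hat u$ be the longest element of $uW_I$. For $x\in\mathsf{FP}$ we use two elements of $xW_I$:
$$
\hat x=xw_I,\qquad \check x=w_Kxw_I .
$$
Let $x^!$ be the shortest element of $W_I\,x^{-1}w_0\,W_{J^*}$.

**Lemma 1.** *The map $x\mapsto x^!$ is a bijection $\mathsf{FP}\to\mathsf{FP}^!$ which reverses the Bruhat order. For $v=x^!$ we have*
$$
\hat v=\check x^{-1}w_0,\qquad \check v=\hat x^{-1}w_0.\tag{5}
$$
*The root systems of $K_0(v)$ and $K_1(v)$ are dual to those of $K_1(x)$ and $K_0(x)$ respectively.*

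*Proof.* The map $w\mapsto w^{-1}w_0$ reverses the Bruhat order and takes $(W_J,W_I)$-double cosets to $(W_I,W_{J^*})$-double cosets. The extreme elements $x$ and $w_J\check x$ go to the longest and the shortest element of the image. Thus $w_I\check v=x^{-1}w_0$ and $v=\check x^{-1}w_0w_{J^*}$, which gives (5). We also get
$$
R_{I_i}\cap vR_{J_j^*}=\check x^{-1}\big(xR_{I_i}\cap R_{J_j}\big)
$$
for all $i,j$. This shows that (2) is preserved, and proves the last claim. ∎

## 3 Stable envelopes and their quasiperiods

### 3.1

Let $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, and let $\vartheta$ be the odd theta function:
$$
\vartheta(t+1)=-\vartheta(t),\qquad \vartheta(t+\tau)=-e^{-\pi i\tau-2\pi it}\vartheta(t).
$$
Inside theta functions we abbreviate $\alpha(a)$ to $\alpha$ and $\alpha^\vee(z)$ to $\alpha^\vee$.

A function $f$ on the Lie algebra of a torus has *exponent* $\eta$ if, for all cocharacters $\lambda$,
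$$
f(a+\lambda)=f(a),\qquad f(a+\tau\lambda)=e^{-2\pi i\langle\eta,\lambda\rangle}f(a).
$$
For example, $\vartheta(\alpha+c)/\vartheta(\alpha)$ has exponent $c\alpha$. We call $\eta$ *trivial* if $\eta=\chi+\tau\chi'$ for characters $\chi,\chi'$. By Fourier expansion, an entire function with a nontrivial exponent is zero.

### 3.2

We use equivariant elliptic cohomology as in [AO, O]. The scheme $\mathrm{Ell}_{\mathsf T}(\mathsf X)$ is finite over $\mathcal E_{\mathsf T}=\mathrm{Ell}_{\mathsf T}(pt)$. The stalks of its structure sheaf over $\mathcal E_{\mathsf T}$ are obtained from $H^*_{\mathsf T}(\mathsf X^\Gamma)$, for subgroups $\Gamma\subset\mathsf T$, by extension of scalars. A section is *supported* on a closed invariant set if it vanishes on the complement.

We write $\Theta(V)$ for the Thom line bundle of $V$. At a fixed point, the same symbol denotes the product of $\vartheta$ over the weights of $V$.

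**Lemma 2.** *The structure sheaf of $\mathrm{Ell}_{\mathsf T}(\mathsf X)$ is locally free over $\mathcal E_{\mathsf T}$.*

*Proof.* The Kazhdan action $\xi\mapsto t^2\operatorname{Ad}(t^{-h_0})\xi$ contracts $S$ to $e_0$. It lifts to $\mathsf X$ and commutes with $\mathsf T$. Since $\mu$ is proper, each $\mathsf X^\Gamma$ is smooth and semiprojective. Its cohomology is therefore pure, and its equivariant cohomology is free. ∎

### 3.3

In general $\mathsf X$ has no polarization. We replace it by a real vector bundle, whose Thom sheaf plays the role of the square root used in [IMZ].

Write $G/P$ as a homogeneous space of the compact form of $G$. Let $\mathcal V$ be the real bundle associated with the sum of $\mathfrak u$ and the compact form of $\mathfrak l_{I_1}$. Add a trivial line if its rank is odd, and fix an orientation. For $\Gamma\subset H$, the components of $(G/P)^\Gamma$ are flag varieties. They are simply connected, so $\mathcal V^\Gamma$ is orientable. By the Thom isomorphism on stalks, $\Theta(\mathcal V)$ is a line bundle. Its sections at $uP$ transform like
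$$
\prod_{\beta\in R^+\setminus R_{I_0}}\vartheta(u\beta).
$$

Let $\mathcal U$ be the universal (Poincaré) bundle of [AO], with the line bundles on $G/P$ linearized trivially at the base point. At $uP$ it is the Poincaré bundle of the pairing $\langle u\zeta-\zeta,a\rangle$. In particular its exponent in $a$ is $u\zeta-\zeta$. We put
$$
\mathcal S=\Theta(\mathcal V)\otimes\mathcal U
$$
and pull this bundle back to $\mathsf Y$ and $\mathsf X$.

We write fixed point components of sections as functions, using the theta trivializations and the orientation. If $uP\ne s_\alpha uP$, these two points are joined by a curve fixed by $\ker\alpha$. Hence the two components of a section over $\mathsf Y$ agree on the hyperplane $\alpha=0$.

### 3.4

Let $\omega$ be the sum of the fundamental weights outside $I$. The *level* of a component $C\subset\mathsf X^{\mathsf T}$ over $uP$ is $-\langle u\omega,\sigma\rangle$. It is the $\sigma$-weight of an ample bundle, so it is constant on components of $\mathsf X^{\mathsf A}$. Let $N_C^-$ be the repelling part of the tangent space along $C$.

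**Definition 1.** *For $p=p_x$, the stable envelope $\mathrm{Stab}(p)$ is a section of*
$$
\mathcal S_p=\mathcal S\otimes\mathcal S|_p^{-1}\otimes\Theta(N_p^-),
$$
*regular in $a$ for generic $(z,\hbar)$, such that:*

1. *it is supported on $\mathsf X^+$;*
2. *$\mathrm{Stab}(p)|_p=\Theta(N_p^-)$;*
3. *it vanishes on every other component of $\mathsf X^{\mathsf T}$ whose level is at least that of $p$.*

*The restriction matrix of the model is*
$$
T^{\mathsf X}_{x,y}=\frac{\mathrm{Stab}(p_x)|_{p_y}}{\Theta(N^-_{p_y})},\qquad x,y\in\mathsf{FP}.
$$

**Remark 1.** These conditions describe the stable envelope of [AO, O], applied to the class on $\mathsf X^{\mathsf A}$ which equals $1$ at $p$ and $0$ on the rest of $\mathsf X^{\mathsf T}$. By Proposition 1, only the points $p_x$ contribute to the localized cohomology of the pair $(\mathsf X,\{\operatorname{Re}\mathsf w>0\})$, that is, to the critical theory. Theorem 1 shows that $\mathrm{Stab}(p_x)$ vanishes on all noncritical components. So $T^{\mathsf X}$ records the whole class.

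### 3.5

Let $N^-_{uP}$ be the repelling part of the tangent space of $\mathsf Y$ at $(uP,0)$. Its weights are
$$
\begin{aligned}
-u\beta&\qquad\text{for }\beta\in R^+\setminus R_I,\ \ u\beta>0,\\
u\beta+\hbar&\qquad\text{for }\beta\in(R^+\setminus R_I)\cup R_{I_1},\ \ u\beta<0 .
\end{aligned}\tag{6}
$$
If $C\subset\mathsf X^{\mathsf T}$ lies over $uP$, then on $\mathsf T$
$$
\Theta(N^-_{uP})=\gamma_u(\hbar)\,\Theta(\mathfrak c^-)\,\Theta(N_C^-),\tag{7}
$$
where $\gamma_u$ collects the weights in (6) which are trivial on $\mathsf A$. This identity holds both for functions and for line bundles.

**Lemma 3.** *Let $C$ lie over $uP$. Sections of $\mathcal S_{p_x}|_C\otimes\Theta(N_C^-)^{-1}$ have exponent $\hat uz-\hat xz$ along $\mathsf A$.*

*Proof.* Use (6) with the representative $\hat u$. Sections of $\Theta(\mathcal V)|_{uP}\otimes\Theta(N^-_{uP})^{-1}$ transform like the product of $\vartheta(\hat u\beta)/\vartheta(\hat u\beta+\hbar)$ over all $\beta\in R^+\setminus R_{I_0}$ with $\hat u\beta<0$. The exponent of this product is $\hbar(\rho-\hat u\rho+2\hat u\rho_{I_0})$. Adding $u\zeta-\zeta$, we find that
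$$
\mathcal S|_{uP}\otimes\Theta(N^-_{uP})^{-1}\quad\text{has exponent}\quad \hat uz+\hbar\rho-\zeta.\tag{8}
$$
Subtract the same expression for $x$ and use (7). The factor $\Theta(\mathfrak c^-)$ cancels, and $\gamma_u,\gamma_x$ are trivial along $\mathsf A$. ∎

The next statement is the rigidity argument of [AO].

**Proposition 2.** *There is at most one section satisfying Definition 1.*

*Proof.* Let $d$ be the difference of two such sections. Filter $\mathsf X^+$ by the closed sets $\mathsf X^+_{\le k}$ of points whose limit has level at most $k$. Suppose that $d$ is supported on $\mathsf X^+_{\le k}$, and let $F\subset\mathsf X^{\mathsf A}$ be the part of level $k$.

Outside $\mathsf X^+_{<k}$, the Thom isomorphism expresses $d$ as the pushforward of a class $d'$ from the attracting manifold of $F$. This manifold retracts to $F$, and $d|_F=\Theta(N^-)d'$. For generic $\hbar$, the class $d'$ is determined by its restrictions to the components $C$ of $F^{\mathsf T}$.

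If $k$ is at least the level of $p_x$, these restrictions vanish by conditions 2 and 3. Otherwise $d'|_C$ is an entire function with exponent $\hat uz-\hat xz$. Since $\langle u\omega-x\omega,\sigma\rangle\neq0$, this exponent is nontrivial for generic $\zeta$, and again $d'|_C=0$.

Thus $d$ is supported on $\mathsf X^+_{<k}$. By descending induction, $d=0$. ∎

## 4 The restriction matrix of $T^*G/B$

### 4.1

This section is a version of the results of [RW], combined with an axiomatic description in the style of [RTV]. We include proofs because we need the exact normalization and the uniqueness at special values of $z$.

Put
$$
\delta(t,y)=\frac{\vartheta(\hbar)\vartheta(t+y)}{\vartheta(t)\vartheta(y)},\qquad
\varepsilon(t)=\frac{\vartheta(t+\hbar)\vartheta(t-\hbar)}{\vartheta(t)^2}.
$$
The function $\vartheta(t+y)\vartheta(t-y)/(\vartheta(t)\vartheta(y))^2$ is a constant multiple of $\wp(y)-\wp(t)$. Together with the oddness of $\vartheta$, this gives
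$$
\delta(t,y)\,\delta(t,-y)=\varepsilon(y)-\varepsilon(t),\qquad \delta(-t,-y)=-\delta(t,y).\tag{9}
$$

For $u\in W$ let $\mathrm{Inv}(u)=\{\alpha>0:u^{-1}\alpha<0\}$ and
$$
\Theta_u=\prod_{\alpha\in\mathrm{Inv}(u)}\vartheta(\hbar-\alpha)\prod_{\alpha\in R^+\setminus\mathrm{Inv}(u)}\vartheta(-\alpha).
$$

Call $z\in\mathfrak h^*$ *nonresonant* if $vz-z$ is a nontrivial exponent for every $v\ne1$ in $W$. This condition is $W$-invariant and implies $\vartheta(\alpha^\vee)\ne0$ for all roots. No coroot vanishes identically on the linear space (3), so each $vz-z$ is a nonzero linear function on it. Hence a generic point of (3) is nonresonant.

### 4.2

We write $[\,\cdot\,]$ for the indicator of a condition.

**Proposition 3.** *Let $\vartheta(\hbar)\ne0$ and let $z$ be nonresonant. For each $w\in W$ there is a unique family $(f_{w,u})_{u\in W}$ of entire functions of $a\in\mathfrak h$ such that:*

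- (a) *$f_{w,u}/\Theta_u$ has exponent $uz-wz$;*
- (b) *$f_{w,u}=f_{w,s_\gamma u}$ on the hyperplane $\gamma=0$, for every root $\gamma$;*
- (c) *$f_{w,u}=0$ on the hyperplane $\gamma=\hbar$, for every $\gamma\in\mathrm{Inv}(u)$;*
- (d) *$f_{w,w}=\Theta_w$.*

*The entry $T_{w,u}=f_{w,u}/\Theta_u$ vanishes unless $u\le w$. For a simple reflection $s=s_\alpha$,*
$$
\varepsilon(\alpha^\vee)^{[ws<w]}\,T_{ws,u}(a,z)=\varepsilon(u\alpha)^{[us>u]}\,T_{w,us}(a,sz)-\delta(u\alpha,\alpha^\vee)\,T_{w,u}(a,sz).\tag{10}
$$
*If $sw>w$, then also*
$$
T_{sw,u}(a,z)=\varepsilon(\alpha)^{[su>u]}\,T_{w,su}(sa,z)-\delta(\alpha,w^{-1}\alpha^\vee)\,T_{w,u}(a,z).\tag{11}
$$

*Proof.* Let $(d_u)$ be the difference of two solutions, and take $u$ of maximal length with $d_u\ne0$. Then $u\neq w$. For a positive root $\gamma\notin\mathrm{Inv}(u)$ we have $s_\gamma u>u$, so $d_u$ vanishes on $\gamma=0$ by (b). By (c) it vanishes on $\gamma=\hbar$ for the other positive roots.

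Since $G$ is adjoint, each root takes the value $1$ on some cocharacter. So all zeros of $\Theta_u$ are period translates of these hyperplanes, and they are simple. Hence $d_u/\Theta_u$ is entire with a nontrivial exponent, a contradiction. This proves uniqueness.

For $w=1$, the family with $f_{1,1}=\Theta_1$ and all other entries zero is a solution. Suppose that a triangular solution for $w$ has been constructed for all nonresonant $z$. When $ws>w$, respectively $sw>w$, consider
$$
f'_u=\frac{\vartheta(u\alpha+\hbar)}{\vartheta(u\alpha)}f_{w,us}(a,sz)-\delta(u\alpha,\alpha^\vee)f_{w,u}(a,sz),
$$
$$
f''_u=\frac{\vartheta(\hbar-\alpha)}{\vartheta(\alpha)}f_{w,su}(sa,z)-\delta(\alpha,w^{-1}\alpha^\vee)f_{w,u}(a,z).
$$
Dividing by $\Theta_u$ gives the right sides of (10) and (11). We check that $f'$ and $f''$ are solutions for $ws$ and $sw$. Conditions (a) and (d), and triangularity, are immediate from those right sides. The poles at $u\alpha=0$, respectively $\alpha=0$, cancel by (b). Their translates then cancel by (a).

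For (c), let $\gamma\in\mathrm{Inv}(u)$. The second terms vanish on $\gamma=\hbar$. The first term of $f'_u$ vanishes there because either $\gamma\in\mathrm{Inv}(us)$ or $\gamma=-u\alpha$. The first term of $f''_u$ vanishes because either $s\gamma\in\mathrm{Inv}(su)$ or $\gamma=\alpha$.

Condition (b) holds term by term, except on the hyperplane $t=0$, where $t=u\alpha$ for $f'$ and $t=\alpha$ for $f''$. Write the two coefficients as $\phi(t)/\vartheta(t)$ and $-\psi(t)/\vartheta(t)$. Then $\phi(0)=\psi(0)$, and
$$
\vartheta(t)(f'_u-f'_{us})=\big(\phi(t)-\psi(-t)\big)f_{w,us}-\big(\psi(t)-\phi(-t)\big)f_{w,u}.
$$
Both brackets equal $(\phi'(0)+\psi'(0))t+O(t^2)$, so the right side is $O(t^2)$ by (b). Similarly, with $\Delta=f_{w,u}-f_{w,su}$,
$$
\vartheta(t)(f''_u-f''_{su})=-\phi(t)\Delta(sa)-\psi(t)\Delta(a).
$$
This is $O(t^2)$, because $\Delta$ vanishes at $t=0$ and $s$ changes the sign of $t$.

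We have proved existence, (11), and (10) for $ws>w$. Define an operator on vectors indexed by $W$:
$$
(D_y\varphi)_u=\varepsilon(u\alpha)^{[us>u]}\varphi_{us}-\delta(u\alpha,y)\varphi_u .
$$
By (9), $D_yD_{-y}=\varepsilon(y)$. This gives (10) for $ws<w$. ∎

By (10), the poles of $T_{w,u}$ lie on the divisors $\vartheta(\alpha)=0$ and $\vartheta(\alpha^\vee)=0$, $\alpha\in R$. So $T_{w,u}$ can be restricted to (1) and (3).

### 4.3

Let $T^\vee$ be the same matrix for $G^\vee$.

**Proposition 4** (cf. [RW]). *We have*
$$
T_{w,u}(a,z,\hbar)=T^\vee_{u^{-1}w_0,\,w^{-1}w_0}(z,-w_0a,\hbar)\tag{12}
$$
*and*
$$
T_{w,u}(a,z,-\hbar)=(-1)^{\ell(w)-\ell(u)}T_{w,u}(a,z,\hbar).\tag{13}
$$

*Proof.* Let $T'_{w,u}(a,z)$ be the right side of (12). Write (10) for $T^\vee$, with the reflection $w_0sw_0$, the row $u^{-1}w_0$, the column $w^{-1}w_0$ and the arguments $(z,-w_0sa)$. After rearranging, it reads
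$$
\varepsilon(w^{-1}\alpha^\vee)^{[sw<w]}\,T'_{sw,u}(a,z)=\varepsilon(\alpha)^{[su>u]}\,T'_{w,su}(sa,z)-\delta(\alpha,w^{-1}\alpha^\vee)\,T'_{w,u}(a,z).\tag{14}
$$
For $sw>w$ this is (11). By triangularity, $T'$ and $T$ have the same row $w=1$. Hence $T'=T$.

Formula (13) follows from (11) by induction, because $\delta$ is odd in $\hbar$ and $\varepsilon$ is even. ∎

## 5 Specialization of the Kähler parameters

### 5.1

We first treat $\mathsf Y$. We use the following existence result [O, Theorem 1].

Let a torus act on a smooth quasiprojective variety. Fix a subtorus $\mathsf A$ and a chamber for which the union of the attracting manifolds is closed. Let $\mathcal S$ be a line bundle such that $\mathcal S\otimes\Theta(N^-)^{-1}$ has degree zero along $\mathcal E_{\mathsf A}$ on the $\mathsf A$-fixed locus. Then the class of each attracting manifold extends to a stable envelope correspondence, supported on the full attracting set. It is regular at all parameter values for which the ratios of these degree zero bundles, for distinct comparable components, are nontrivial along $\mathcal E_{\mathsf A}$.

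For $\mathsf Y$ and $\mathsf A=H$, the attracting set $\mu^{-1}(\mathfrak b)$ is closed. By (8), the remaining hypotheses hold for generic $(z,\hbar)$. The components of $\mathsf Y^H$ are vector spaces of dimension $|I_1|$ and weight $\hbar$. Restrict the correspondence to the origin of the component over $wP$, and divide by $\vartheta(\hbar)^{|I_1|}$. We obtain a section $\mathrm{Stab}^{\mathsf Y}(wP)$ which satisfies Definition 1. We write $T^{\mathsf Y}_{wP,uP}$ for its normalized restrictions.

### 5.2

For $u\in W$ put
$$
g_u=\prod_{\beta\in R^+_{I_0},\ u\beta>0}\frac{\vartheta(\hbar+u\beta)}{\vartheta(-u\beta)}\ \prod_{\beta\in R^+_{I_1},\ u\beta>0}\frac{\vartheta(\hbar-u\beta)}{\vartheta(-u\beta)} .
$$

**Proposition 5.** *If $z$ satisfies (3), then for all $w,u\in W$*
$$
T_{\hat w,u}(a,z,\hbar)=g_u\,T^{\mathsf Y}_{wP,uP}(a,z,\hbar).
$$

*Proof.* Take $(z,\hbar)$ generic, and define
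$$
f_u=\mathrm{Stab}^{\mathsf Y}(wP)|_{uP}\prod_{\beta\in R_{I_0}^+}\vartheta(u\beta+\hbar).\tag{15}
$$
By (6), $f_u/\Theta_u=g_uT^{\mathsf Y}_{wP,uP}$. It suffices to check the conditions of Proposition 3 for $\hat w$.

By (3), the vector $z-\hbar(\rho_{I_0}-\rho_{I_1})$ is $W_I$-invariant. Also, $u\rho_{I_i}-\hat u\rho_{I_i}$ is the sum of the positive roots in $uR^+_{I_i}$. So $g_u$ has exponent $uz-\hat uz$, and (a) follows from Lemma 3.

Condition (b) holds for both factors in (15), by §3.3. Condition (d) holds because $g_{\hat w}=1$.

For (c), write $\gamma=-u\beta$ with $\beta>0$. If $\beta\in R_{I_0}$, the product in (15) vanishes on $\gamma=\hbar$. Otherwise $\mathfrak g_{-\gamma}\subset u\mathfrak v$. The line $\{uP\}\times\mathfrak g_{-\gamma}$ is then fixed by the subtorus $\gamma=\hbar$, and its nonzero points lie outside $\mathsf Y^+$. On this subtorus, the restriction of the stable envelope to $(uP,0)$ equals its restriction to any other point of the line. So it is zero. ∎

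## 6 Specialization of the equivariant parameters

### 6.1

We now restrict from $\mathsf Y$ to $\mathsf X$ and from $H\times\mathbb C^\times$ to $\mathsf T$. The slice is not transverse to the attracting set. The next lemma removes the excess factor.

**Lemma 4.** *Let $d$ be a section of a line bundle on $\mathrm{Ell}_{\mathsf T}(\mathsf Y)$, supported on $\mathsf Y^+$. Then $d|_{\mathsf X}/\Theta(\mathfrak c^-)$ is regular wherever $d$ is, and is supported on $\mathsf X\cap\mathsf Y^+$.*

*Proof.* Consider the $\mathsf T$-equivariant map
$$
\varphi:\mathfrak c^-\times\mathsf X\to\mathsf Y,\qquad \varphi(\eta,y)=\exp(\eta)\,y .
$$
We claim that $Z=\{0\}\times(\mathsf X\cap\mathsf Y^+)$ is open and closed in $\varphi^{-1}(\mathsf Y^+)$. It is clearly closed.

Write $\mu(y)=\xi+\xi'$ with $\xi\in S\cap\mathfrak p_J$ and $\xi'\in(\mathfrak g^{f_0})^-$. For fixed $\xi$, the map
$$
(\eta,\xi')\longmapsto \operatorname{Ad}(e^\eta)(\xi+\xi')\ \bmod\ \mathfrak p_J
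$$
vanishes at the origin. Its differential there is $(\eta,\xi')\mapsto[\eta,\xi]+\xi'$. This is an isomorphism onto $\mathfrak g/\mathfrak p_J$ for $\xi=e_0$. Invertibility is an open condition, and it is preserved by the Kazhdan action, which contracts $S\cap\mathfrak p_J$ to $e_0$. So it holds for all $\xi$.

By the implicit function theorem, a point near $Z$ whose image lies in $\mu^{-1}(\mathfrak p_J)$ has $\eta=0$. Since $\mathsf Y^+\subset\mu^{-1}(\mathfrak p_J)$, the claim follows.

Locally on $\mathcal E_{\mathsf T}$, lift $\varphi^*d$ to cohomology with supports in $\varphi^{-1}(\mathsf Y^+)=Z\sqcup Z'$. The lift splits into two parts. The closed set $Z'$ does not meet $\{0\}\times\mathsf X$, so the second part restricts to zero there. By the Thom isomorphism, the first part is the pushforward from $\{0\}\times\mathsf X$ of a class $d'$ supported on $Z$. Hence $d|_{\mathsf X}=\Theta(\mathfrak c^-)d'$. By Lemma 2, the local quotients $d'$ agree on overlaps. ∎

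### 6.2

For $x\in\mathsf{FP}$, with $K_0,K_1$ as in §2.3, put
$$
\lambda_x=\prod_{\alpha\in R^+_{K_0}}\frac{\vartheta((|\alpha|+1)\hbar)}{\vartheta(|\alpha|\hbar)}\prod_{\alpha\in R^+_{K_1}}\frac1{\vartheta(-|\alpha|\hbar)},\qquad
\nu_x=\prod_{\alpha\in R^+_{K_1}}\vartheta((|\alpha|+1)\hbar).
$$

**Theorem 1.** *The stable envelope $\mathrm{Stab}(p_x)$ exists. It is supported on $\mathsf w^{-1}(0)$ and vanishes on the noncritical components of $\mathsf X^{\mathsf T}$. On the subspace defined by (1) and (3),*
$$
\lambda_x\,T^{\mathsf X}_{x,y}\,\nu_y=T_{\hat x,\check y}.\tag{16}
$$

*Proof.* Since $x^{-1}R_J^+\subset R^+$, the weights in (6) at $xP$ which are trivial on $\mathsf A$ are
$$
-\alpha\quad(\alpha\in R_J^+\setminus R_K),\qquad \hbar-\alpha\quad(\alpha\in R^+_{K_0}).
$$
By (1), this gives
$$
\gamma_x=\lambda_x\prod_{\alpha\in R_J^+}\vartheta(-\alpha),\tag{17}
$$
which is nonzero for generic $\hbar$. Define
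$$
\mathrm{Stab}(p_x)=\frac{\mathrm{Stab}^{\mathsf Y}(xP)|_{\mathsf X}}{\gamma_x\,\Theta(\mathfrak c^-)} .
$$
By (7) and Lemma 4, this is a section of $\mathcal S_{p_x}$, regular in $a$. Its support lies in $\mathsf X\cap\mu^{-1}(\mathfrak b)$, which is contained in $\mathsf X^+\cap\mathsf w^{-1}(0)$. A noncritical component of $\mathsf X^{\mathsf T}$ is contractible and contains points with $\mathsf w\neq0$, so the section vanishes on it.

Since $\mathsf Y$ is a vector bundle over $G/P$, the restriction of the numerator to a component over $uP$ is $\mathrm{Stab}^{\mathsf Y}(xP)|_{uP}$. Condition 2 of Definition 1 now follows from (7).

For condition 3, suppose that this restriction is nonzero and $uP\ne xP$. By Propositions 3 and 5, $uW_I<xW_I$ in the Bruhat order. So $u\omega$ is obtained from $x\omega$ by a chain of reflections, each of which adds a positive multiple of a positive root. The first of these roots, $\beta$, satisfies $\langle x\omega,\beta^\vee\rangle<0$. Therefore $\beta\notin R_J$ and $\beta(\sigma)>0$. Thus the level of $uP$ is strictly smaller than that of $xP$, as required.

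By (7) and (17),
$$
T^{\mathsf X}_{x,y}=\frac{\lambda_y}{\lambda_x}\,T^{\mathsf Y}_{xP,yP}.
$$
Apply Proposition 5 with the representative $u=\check y$. The set $\hat yR_I^+$ consists of negative roots and contains $-R^+_{K(y)}$. So the positive roots in $\check yR_I^+$ are exactly $R^+_{K(y)}$. Those coming from $I_0$ form $R^+_{K_1(y)}$, and those coming from $I_1$ form $R^+_{K_0(y)}$. Substituting (1), we get $g_{\check y}=\lambda_y\nu_y$. This proves (16). ∎

## 7 Mirror symmetry and the duality interface

### 7.1

For $x\in\mathsf{FP}$ put
$$
c_x=(-1)^{\ell(x)}\prod_{\alpha\in R^+_{K(x)}}\vartheta(-|\alpha|\hbar).
$$

**Theorem 2.** *For every $G$, all $I=I_0\sqcup I_1$ and $J=J_0\sqcup J_1$ as in §2.1, and all $x,y\in\mathsf{FP}$,*
$$
T^{\mathsf X}_{x,y}(a,z,\hbar)=\frac{c_x}{c_y}\;T^{\mathsf X^!}_{y^!,x^!}(z,-w_0a,-\hbar).
$$

*Proof.* By (5), the entry of $T^\vee$ which appears in (16) for the pair $(y^!,x^!)$ has row $\check y^{-1}w_0$ and column $\hat x^{-1}w_0$. By (12) and (13), its value at the point (4) is $(-1)^{\ell(\hat x)-\ell(\check y)}T_{\hat x,\check y}$. Applying Theorem 1 to both models, we get
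$$
\lambda_x\,T^{\mathsf X}_{x,y}\,\nu_y=(-1)^{\ell(x)+\ell(y)+\#R^+_{K(y)}}\ \lambda_{y^!}\,T^{\mathsf X^!}_{y^!,x^!}\,\nu_{x^!},
$$
where the factors on the right are evaluated at $\hbar^!=-\hbar$.

The multiset of heights of a root system is determined by the exponents of its Weyl group, so it is the same for the dual system. By Lemma 1, the mirror exchanges $K_0$ and $K_1$. Therefore
$$
\frac{\nu_{x^!}}{\lambda_x}=\prod_{\alpha\in R^+_{K(x)}}\vartheta(-|\alpha|\hbar),\qquad
\frac{\nu_y}{\lambda_{y^!}}=\prod_{\alpha\in R^+_{K(y)}}\vartheta(|\alpha|\hbar).
$$
Substituting these gives the result. ∎

### 7.2

Let the subtorus $\hbar^!=-\hbar$ of $\mathsf T\times\mathsf T^!$ act on $\mathsf X\times\mathsf X^!$, and fix a generic value of $\hbar$. The elliptic cohomology of the product is then a scheme over $\mathcal E_{\mathsf A}\times\mathcal E_{\mathsf A^!}$. By (4), both $\mathcal S$ and $\mathcal S^!$ are line bundles on it.

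**Theorem 3.** *There is a line bundle $\mathcal L$ on $\mathcal E_{\mathsf A}\times\mathcal E_{\mathsf A^!}$ and a regular section $\mathfrak m$ of $\mathcal S\otimes\mathcal S^!\otimes\mathcal L$ such that, for all $x\in\mathsf{FP}$,*
$$
\mathfrak m|_{\mathsf X\times p_{x^!}}=c_x^{-1}\,\Theta(N^-_{p_{x^!}})\,\mathrm{Stab}(p_x),\qquad
\mathfrak m|_{p_x\times\mathsf X^!}=c_x^{-1}\,\Theta(N^-_{p_x})\,\mathrm{Stab}(p_{x^!}).
$$

*Proof.* Prescribe the components
$$
\mathfrak m|_{(p_y,\,p_{x^!})}=c_x^{-1}\,T^{\mathsf X}_{x,y}\,\Theta(N^-_{p_y})\,\Theta(N^-_{p_{x^!}}),
$$
and zero on all other fixed components. We first check that they lie in one line bundle.

By (7), (8) and the definition of $\mathcal U$, the bundle $\mathcal S|_{p_y}\otimes\Theta(N^-_{p_y})^{-1}$ has the quasiperiods of the pairing $\langle\hat yz,a\rangle$, in both $a$ and $z$. This holds up to a factor independent of $y$. By (4) and (5), the corresponding pairing at $p_{x^!}$ is $-\langle\check xz,a\rangle$.

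By (16), condition (a) and (12), the function $T^{\mathsf X}_{x,y}$ has the quasiperiods of $\langle\check yz-\hat xz,a\rangle$. Now $\check y$ lies in both $W_J\hat y$ and $\hat yW_I$. The periods of $a$ are $W_J$-invariant, and those of $z$ are $W_I$-invariant. So replacing $\check y$ by $\hat y$, or $\hat x$ by $\check x$, does not change the quasiperiods. Thus the components define a meromorphic section of $\mathcal S\otimes\mathcal S^!\otimes\mathcal L$, with $\mathcal L$ independent of $x$ and $y$.

For $z$ outside a divisor $D^!\subset\mathcal E_{\mathsf A^!}$, the elliptic cohomology of $\mathsf X^!$ is a disjoint union indexed by its fixed components. By Theorem 1, on each piece $\mathfrak m$ is either zero or $c_x^{-1}\Theta(N^-_{p_{x^!}})\mathrm{Stab}(p_x)$. After enlarging $D^!$, it is regular there for all $a$.

By Theorem 2, the same argument applies with the two models exchanged. It gives the second restriction formula, and regularity for $a$ outside a divisor $D\subset\mathcal E_{\mathsf A}$.

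So $\mathfrak m$ is regular outside $D\times D^!$, which has codimension at least two. By Lemma 2 and the Künneth formula, it is a section of a locally free sheaf on $\mathcal E_{\mathsf A}\times\mathcal E_{\mathsf A^!}$. It is therefore regular everywhere. ∎

### 7.3

Suppose that $I$ is purely odd and $J$ is purely even. Then $\mathsf w=0$ and
$$
\mathsf X=\big(G\times_P[\mathfrak p,\mathfrak p]\big)\times_{\mathfrak g}S .
$$
Condition (2) is vacuous, so the fixed points are indexed by all of $W_J\backslash W/W_I$. Let $\mathsf X'$ be the variety of the same kind for $G^\vee$: the model $\mathsf X(J^*,I)$, now with $J^*$ odd and $I$ even.

**Corollary 1.** *For these two varieties without potential,*
$$
\lambda_x\,T^{\mathsf X}_{x,y}(a,z,\hbar)=\lambda_y\,T^{\mathsf X'}_{y^!,x^!}(z,-w_0a,\hbar).
$$

*Proof.* This substitution again exchanges (1) and (3). On both sides $K_1=\varnothing$, so all factors $\nu$ equal $1$, and $\lambda_{y^!}=\lambda_y$. Combine (16), (12) and (5). ∎

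## 8 Application: the superalgebras $\mathfrak{gl}_{m|n}$

### 8.1

Let $G=PGL_N$. Take a composition $k=(k_1,\dots,k_{m+n})$ of $N$, and label $m$ of its parts as even and $n$ as odd, in any order. These labels define $I=I_0\sqcup I_1$. A second labelled composition $l$, with $m'$ even and $n'$ odd parts, defines $J$. Write $\mathsf X(k,l)$ for the model.

The variety $\mathsf Y$ consists of flags $V_\bullet$ in $\mathbb C^N$ with $\dim V_i/V_{i-1}=k_i$, together with an endomorphism $\xi$ preserving the flag. The operator induced on $V_i/V_{i-1}$ is zero for even parts and traceless for odd parts. These are the mixed bundles of Rimányi and Rozansky [RR], with the traces set to zero. The even parts of $l$ give the Jordan blocks of $e_0$, and the odd parts give those of $e_1$.

Double cosets correspond to matrices $b=(b_{ij})$ of nonnegative integers with row sums $k_i$ and column sums $l_j$. The root system $R_K$ has one component of type $A_{b_{ij}-1}$ for each entry $b_{ij}\ge2$. So condition (2) becomes
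$$
b_{ij}\le1\quad\text{whenever the parts $k_i$ and $l_j$ have the same label.}\tag{18}
$$
These matrices index the monomial basis of the $(k,l)$-weight space in the super exterior power
$$
\Lambda^N\big(\mathbb C^{m|n}\otimes\mathbb C^{m'|n'}\big),
$$
on which $\mathfrak{gl}_{m|n}$ and $\mathfrak{gl}_{m'|n'}$ form a Howe pair [CW]. Equivalently, this is the $k$-weight space in the tensor product of the modules $\Lambda^{l_j}\mathbb C^{m|n}$ for even parts and $S^{l_j}\mathbb C^{m|n}$ for odd parts.

The involution $-w_0$ reverses a composition, and $x\mapsto x^!$ transposes $b$ and reverses the order of the $l$-index. Proposition 1 and Theorems 2 and 3 now give the following.

**Theorem 4.** *For all labelled compositions $k$ and $l$ of $N$, the models $\mathsf X(k,l)$ and $\mathsf X(l^{\mathrm{rev}},k)$ are 3D-mirror to each other. Their critical fixed points are indexed by the matrices (18). After the substitution (4), their restriction matrices are transposes of each other, up to conjugation by the diagonal matrix with entries*
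$$
c_b=(-1)^{\ell(b)}\prod_{i,j}\ \prod_{r=1}^{b_{ij}-1}\vartheta(-r\hbar)^{\,b_{ij}-r},
$$
*where $\ell(b)$ is the length of the shortest permutation in the double coset. The stable envelopes of both models are restrictions of one duality interface, normalized as in Theorem 3.*

For $n=n'=0$, the matrices $b$ have entries $0$ and $1$, and $c_b$ is a sign. Up to normalization, the matrix identity is then the theorem of Botta and Rimányi [BR].

**Remark 2.** The labels are also visible in the $R$-matrix. Take $l=(1,\dots,1)$, $w=\hat w$ and $y=w^{-1}\alpha^\vee$, and put $F_{w,u}=\mathrm{Stab}^{\mathsf Y}(wP)|_{uP}$. By (14) and (15),
$$
F_{w,su}(sa)=\frac{\vartheta(\alpha)}{\vartheta(\hbar-\alpha)}\Big(\delta(\alpha,y)F_{w,u}(a)+\varepsilon(y)^{[sw<w]}F_{sw,u}(a)\Big).
$$
When $s$ exchanges two equal tensor factors, $y=\mp\hbar$ and the second term disappears. The remaining coefficient is $1$ for an even vector and $\vartheta(\hbar+\alpha)/\vartheta(\hbar-\alpha)$ for an odd one. Compare the rational $R$-matrices for $m+n=2$ in [RR] and the elliptic $R$-matrix of $\mathfrak{sl}_{1|1}$ in [IMZ].

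### 8.2

Let $N=3$ and $k=l=(2,1)$, with the part $2$ odd in $k$ and even in $l$. A point of $\mathsf X$ is a matrix
$$
\xi=\begin{pmatrix}t&1&0\\ c&t&u\\ v&0&-2t\end{pmatrix}
$$
together with a line of covectors $(\phi_1:\phi_2:\phi_3)$ annihilating its image. Eliminating $\phi_1=-t\phi_2$, we get
$$
(\phi_2,\phi_3)\begin{pmatrix}c-t^2&u\\ v&-2t\end{pmatrix}=0 .
$$
So $\mathsf X$ is the resolved conifold, with fixed points $x=1$ and $x=s_2$. By (16) and (10), its off-diagonal entry is $\delta(\alpha_1,\alpha_1^\vee)\,\delta(\alpha_2,\alpha_1^\vee+\alpha_2^\vee)$, evaluated at $\alpha_1=\alpha_1^\vee=-\hbar$:
$$
T^{\mathsf X}_{s_2,1}=-\frac{\vartheta(2\hbar)\,\vartheta(\alpha_2+\alpha_2^\vee-\hbar)}{\vartheta(\alpha_2)\,\vartheta(\alpha_2^\vee-\hbar)} .
$$

The mirror is $T^*\mathbb P^2$, with an off-diagonal entry of the moment map as its potential. One of the three coordinate points lies on a fixed line along which the potential is linear. The other two are critical. By Theorem 2, the off-diagonal entry of the mirror is $\vartheta(\hbar)\,T^{\mathsf X}_{s_2,1}$.
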